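\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Cs}{\mathfrak{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[On colorings and maximal subgroups of $V$]{On colorings of the dyadic rationals and maximal subgroups of Thompson's group $V$}
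\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk, Bleak, Quick and Skipper asked whether Thompson's group $T$ is, up to automorphisms of $V$, the only maximal subgroup of $V$ that preserves no type system. We answer this question in the negative. For every $n\geq 2$ we define a coloring of the dyadic rationals whose stabilizer $M_n$ is maximal in $V$ and preserves no type system. The groups $M_n$ are pairwise non-isomorphic, and none of them is isomorphic to $T$. We also prove a theorem of O'Nan--Scott type: every subgroup of $V$ that preserves no type system is almost simple. In particular, every maximal subgroup of $V$ is the stabilizer of a type system or is almost simple.
\end{abstract}

\maketitle

\section*{Introduction}

Thompson's groups $F<T<V$ act on binary sequences by replacing prefixes. The study of their maximal subgroups has largely been a search for structures on these sequences that a subgroup can preserve. Savchuk \cite{Sav} proved that the stabilizers in $F$ of the points of $(0,1)$ are maximal. Golan and Sapir \cite{GS} obtained an example of a new kind from Jones's oriented subgroup, which is the stabilizer of a set of dyadic rationals. Aiello and Nagnibeda \cite{AN} colored the dyadic rationals with three colors, by means of a weight read off the binary expansion, and showed that Jones's $3$-colorable subgroup is the stabilizer of this coloring. They deduced that this subgroup equals its commensurator, and they obtained three more maximal subgroups of $F$ from its overgroups. Golan \cite{G} later found infinitely many isomorphism types of maximal subgroups of infinite index in $F$.

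The group $V$ resembles a finite symmetric group, and one would like to organize its maximal subgroups as the O'Nan--Scott theorem does. With this aim Belk, Bleak, Quick and Skipper \cite{BBQS} introduced \emph{type systems}. These are equivalence relations on finite binary words, and their stabilizers play the part of the intransitive and imprimitive subgroups. They yield uncountably many pairwise non-isomorphic maximal subgroups of $V$. The same authors proved that $T$ is maximal in $V$ \cite{BBQS2}. It preserves no type system, and the first of their open problems asks whether it is essentially the only exception.

\begin{question}[{\cite[Question 1]{BBQS}}]
Is every maximal subgroup of $V$ that preserves no type system an automorphic image of $T$?
\end{question}

The theory has since been extended to topological full groups. Grigorchuk and Vorobets \cite{GV} treated the stabilizers of closed sets and of clopen partitions. Matui \cite{M1,M2,M3} studied the maximal subgroups that come from factor maps, closed sets and open subgroupoids, and proved that the stabilizer of every simple type system is maximal in $V$. To our knowledge the question above has not been answered, and no structure theorem was known for the maximal subgroups it concerns.

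Our first result is that the answer is negative. As in \cite{AN}, we color the dyadic rationals by a function of the binary expansion and take the stabilizer. A group that permutes the classes of a non-constant coloring with finitely many colors always preserves a type system, by Lemma \ref{lem-normal}. We therefore use infinitely many colors. For $n\geq 2$, the color of a dyadic rational is its binary expansion up to the last occurrence of the word $1^n0$, and $M_n$ is the group of elements of $V$ that permute the color classes. Theorem \ref{thm-types} shows that $M_n$ preserves no type system, and Theorem \ref{thm-max} that it is maximal in $V$. By Theorem \ref{thm-iso}, the groups $T,M_2,M_3,\ldots$ are pairwise non-isomorphic. The groups $M_n$ are also not pullbacks along factor maps of groupoids, see Remark \ref{rem-factor}.

Our second result identifies a property that all such exceptions share with $T$. Theorem \ref{thm-simple} states that a subgroup of $V$ which preserves no type system is \emph{almost simple}, that is, it has a non-abelian simple normal subgroup with trivial centralizer. Neither maximality nor finite generation is assumed. Hence every maximal subgroup of $V$ is the stabilizer of a type system or is almost simple (Corollary \ref{cor-onan}). Like the O'Nan--Scott theorem, this is a reduction to the almost simple case, and we do not classify the almost simple maximal subgroups.

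Several ideas in the proof of Theorem \ref{thm-simple} come from elsewhere. Contracting the complement of a finite set towards a finite set is the method behind the Tits alternatives of Hurtado and Militon \cite{HM} and of Malicet and Militon \cite{MM}. Lemma \ref{lem-rigid} adapts the use of minimal images and stable pairs in the road coloring problem \cite{Tr}. The last step is the classical double commutator argument, used for instance in \cite{LM} for extremely proximal actions with elements of small support. The main work here is to produce suitable elements of small support from the absence of type systems alone.

The paper is arranged as follows. Section \ref{sec1} fixes the notation and states the results we quote. In Section \ref{sec2} we define the groups $M_n$ and show that they preserve no type system. Section \ref{sec3} proves their maximality, and Section \ref{sec4} distinguishes them from $T$ and from one another. Section \ref{sec5} contains the structure theorem.

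\section{Preliminaries and notation}\label{sec1}

We refer to \cite{CFP} for background on Thompson's groups. Let $W$ be the set of finite binary words, $\eps$ the empty word, and $\Cs=\{0,1\}^{\mathbb N}$ the Cantor set. We identify the dyadic rationals of $[0,1)$ with the sequences that end in $0^\infty$. The \emph{cone} $[u]$ is the set of sequences with prefix $u$, and two words are \emph{incomparable} if their cones are disjoint. The \emph{prefix replacement} $u\to v$ is the map $[u]\to[v]$, $uz\mapsto vz$.

The group $V$ consists of the homeomorphisms of $\Cs$ that act as a prefix replacement on each cone of some finite partition into cones. It is an infinite simple group. Its subgroup $T$ acts faithfully on the circle and preserves the orientation, so the finite subgroups of $T$ are cyclic. We compose maps from right to left and write $[a,b]=aba^{-1}b^{-1}$.

If $u\neq v$, then $u\to v$ fixes at most one point, and this point is eventually periodic. Hence the \emph{support} $\supp(g)$ of $g\in V$, which is the set of points near which $g$ is not the identity, is clopen. The germs at $x$ of the elements fixing $x$ form a group. It embeds in $\IZ$ by $(u\to v)\mapsto |u|-|v|$, and it is trivial if $x$ is not eventually periodic.

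Let $H\leq V$. For a clopen set $U$ we write $H_U$ for the subgroup of elements supported in $U$. For a finite set or a point $A$ we write $H^0_A$ for the subgroup of elements that are the identity near $A$.

\begin{definition}[\cite{BBQS}]
A \textbf{type system} is an equivalence relation $\sim$ on $W$ such that
$$
u\sim v\quad\Longleftrightarrow\quad u0\sim v0\ \text{ and }\ u1\sim v1 .
$$
An element $g\in V$ \textbf{preserves} $\sim$ if, whenever $g$ acts as $u\to u'$ on $[u]$ and as $v\to v'$ on $[v]$, we have $u\sim v$ if and only if $u'\sim v'$.
\end{definition}

In \cite{BBQS} the last condition is imposed only outside a finite set of words. This makes no difference, because for any $m$ we have $u\sim v$ if and only if $uw\sim vw$ for all $w$ of length $m$. The elements preserving $\sim$ form a subgroup, its \emph{stabilizer}. Equality and the universal relation are the \emph{trivial} type systems, and all of $V$ preserves them. We say that a subgroup \emph{preserves no type system} if it preserves only these two.

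Call $K\leq V$ \textbf{locally full} if every prefix replacement agrees, near each point of its domain, with some element of $K$. Every orbit of such a group is dense in $\Cs$, and in particular infinite. Such a group also contains an element with an infinite orbit, namely one that agrees with $0\to 00$ near $0^\infty$.

\begin{lemma}\label{lem-normal}
If $H\leq V$ preserves no type system, then $H\neq 1$ and every non-trivial normal subgroup of $H$ is locally full.
\end{lemma}
\begin{proof}
The trivial group preserves the type system $|u|\equiv|v| \pmod 2$, so $H\neq1$. Let $K\neq 1$ be normal in $H$. Write $u\sim v$ if $u\to v$ agrees near each point of $[u]$ with an element of $K$. This is a type system, and it is not equality since $K\neq 1$. If $g\in H$ acts as $u\to u'$ and as $v\to v'$, then it conjugates $u\to v$ to $u'\to v'$. So $H$ preserves $\sim$, which must therefore be universal.
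\end{proof}

We shall use the following three results.

\begin{lemma}[{Neumann \cite[Lemma 2.3]{N}}]\label{lem-neumann}
Let a group $G$ act on a set, and let $A$, $B$ be finite subsets. If every point of $A$ has an infinite orbit, then $gA\cap B=\emptyset$ for some $g\in G$.
\end{lemma}

Call $h\in V$ \emph{tame} if it has finite sets $\Rep(h)$ and $\Att(h)$ of fixed points with the following property. For every compact set $Z\subset\supp(h)\setminus\Rep(h)$ and every neighborhood $U$ of $\Att(h)$, we have $h^mZ\subset U$ for all large $m$.

\begin{theorem}[{\cite[Section 10]{Br}, see also \cite[Section 5]{HM}}]\label{thm-tame}
Every element of $V$ has a tame positive power.
\end{theorem}

A faithful action of a group on a compact Hausdorff space $X$ without isolated points is a \emph{Rubin action} if the following holds. For every open set $U$ and every $\xi\in U$, the closure of the orbit of $\xi$ under the pointwise stabilizer of $X\setminus U$ contains a neighborhood of $\xi$.

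\begin{theorem}[Rubin \cite{Ru}, see \cite{BEM}]\label{thm-rubin}
Any two Rubin actions of the same group are related by an equivariant homeomorphism.
\end{theorem}

\section{The subgroups $M_n$ as stabilizers of colorings}\label{sec2}

Fix $n\geq 2$ and put $a_j:=1^j0$ for $0\leq j<n$. The sequences that do not contain $1^n$ are the infinite products of the words $a_j$. They form a nowhere dense Cantor set $Y\subset\Cs$. Let $\CY$ be the set of sequences in which $1^n$ occurs only finitely many times. This set is $V$-invariant and contains the dyadic rationals.

For $x\in\CY$ or $x\in W$, the \textbf{color} $\omega(x)$ is the longest prefix of $x$ that ends in $1^n0$, or $\eps$ if there is no such prefix. For example, if $n=2$, then $\omega(01010^\infty)=\eps$ and $\omega(0110010^\infty)=0110$. The points of $\CY$ of color $p$ form the \emph{class} $L_p:=pY$. Let $\CL$ be the partition of $\CY$ into these classes, and define
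$$
M_n:=\{g\in V\;|\; g\CL=\CL\}.
$$
The dyadic rationals are dense in every class. So $M_n$ is also the group of elements of $V$ that permute the color classes of the dyadic rationals.

\begin{theorem}\label{thm-types}
The group $M_n$ is a proper subgroup of $V$ and preserves no type system.
\end{theorem}

The proof requires a way to construct elements of $M_n$. A \emph{colored cell} is a word that is empty or ends in $0$. It is \emph{proper} if it is not equal to its own color. A \emph{blank cell} is a word that ends in $1^n$. When we speak of the color of a cell, the cell is always a colored one. To \emph{expand} a cell $u$ means to replace it by
\begin{align*}
&ua_0,\ \ldots,\ ua_{n-1},\ u1^n && \text{if $u$ is colored,}\\
&u0,\ u1 && \text{if $u$ is blank.}
\end{align*}
The first expansion gives $n$ cells of color $\omega(u)$ and one blank cell. The second gives one cell of the new color $u0$ and one blank cell. In both cases the new cones partition $[u]$. An \emph{admissible partition} is a set of cells obtained from $\{\eps\}$ by finitely many expansions.

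\begin{lemma}\label{lem-cells}
Admissible partitions have the following properties.
\begin{enumerate}
\item Every finite set of pairwise incomparable cells is contained in one.
\item If the color $p$ occurs in $\CP$, then the sets $uY$, for the cells $u\in\CP$ of color $p$, partition $L_p$. Their number is $1+e_p(n-1)$ for an integer $e_p\geq0$, and $\CP$ has $\sum_p e_p$ blank cells.
\item Suppose that a bijection $\CP\to\CQ$ preserves the two kinds of cells, and that two colored cells have the same color if and only if their images do. Then the corresponding prefix replacements define an element of $M_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reading a cell from left to right, one run of $1$'s at a time, shows that it descends from $\eps$ by expansions. To obtain (1), expand all the proper ancestors of the given cells. Part (2) follows by induction on the number of expansions, with $e_p$ the number of expansions of cells of color $p$.

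If $u$ is colored, then $[u]\cap\CY$ is the union of $uY$ and of the classes $L_{up}$, where $p\neq\eps$ is a color. If $u$ is blank, it is the union of the classes $L_{u1^j0p}$, where $j\geq0$ and $p$ is any color. A prefix replacement between cells of the same kind sends these classes onto classes. The remaining classes are those whose colors occur in $\CP$. By (2) and the assumption in (3), they too are sent onto classes.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $\CP$, $\CQ$ be admissible partitions, and let $u_i\mapsto v_i$ be a bijection from a subset of $\CP$ onto a subset of $\CQ$. Call the other cells free. Assume that
\begin{enumerate}
\item $u_i$ and $v_i$ are of the same kind, and colored cells $u_i,u_j$ have the same color if and only if $v_i,v_j$ do;
\item for colored $u_i$, there is a free cell of color $\omega(u_i)$ in $\CP$ if and only if there is a free cell of color $\omega(v_i)$ in $\CQ$;
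\item both $\CP$ and $\CQ$ have a free blank cell.
\end{enumerate}
Then some element of $M_n$ acts as $u_i\to v_i$ for all $i$.
\end{lemma}
\begin{proof}
Expanding a free blank cell adds one color and leaves a free blank cell. So we may assume that equally many colors occur in $\CP$ and in $\CQ$. Extend the correspondence $\omega(u_i)\mapsto\omega(v_i)$ to a bijection between these two sets of colors.

Consider two corresponding colors. If neither has a free cell, they have equally many cells. Otherwise both have one. Their numbers of cells are congruent modulo $n-1$, so we can make them equal by expanding free cells. Once this is done for all colors, the numbers of blank cells agree by Lemma \ref{lem-cells}(2). The given bijection now extends to one as in Lemma \ref{lem-cells}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-types}]
The points $0^\infty$ and $010^\infty$ have color $\eps$. The element of $V$ that exchanges the cones $[01]$ and $[1^n]$ fixes the first point and sends the second to a point of color $1^n0$. Thus $M_n\neq V$.

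Consider the ordered pairs of incomparable cells of the following two sorts:
\begin{itemize}
\item[(a)] two blank cells;
\item[(b)] two proper colored cells of different colors.
\end{itemize}
Any such pair lies in an admissible partition. In case (b) this partition has further cells of both colors, since the cells are proper. In either case it has a further colored cell, whose expansion produces a further blank cell. By Lemma \ref{lem-extend}, any pair is carried to any other pair of the same sort by an element of $M_n$ that acts on both cones by prefix replacement.

Let $\sim$ be a type system preserved by $M_n$, and suppose that $u\sim v$ with $u\neq v$. After appending a suitable letter to both words, we may assume that they are incomparable. Then $u1^n\sim v1^n$ is a pair of sort (a), and $u1^n00\sim v1^n00$ is a pair of sort (b). Hence the two cells of every pair of either sort are equivalent.

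Given any two blank cells, or any two proper colored cells, there is a word $w$ incomparable with both. Comparing them with $w1^n$, or with $w1^n00$, shows that they are equivalent.

Finally, suppose that $s\not\sim t$ for some words $s,t$. By the definition of a type system there is $z\in\Cs$ such that $sw\not\sim tw$ for all prefixes $w$ of $z$. If $z$ has a prefix $w$ ending in $1^n$, then $sw$ and $tw$ are blank cells. Otherwise $z$ has a prefix $w=a_ia_j$, and $sw$ and $tw$ are proper colored cells. Both cases are impossible, so $\sim$ is universal.
\end{proof}

\section{Maximality of the subgroups $M_n$}\label{sec3}

\begin{theorem}\label{thm-max}
For every $n\geq2$, the group $M_n$ is a maximal subgroup of $V$.
\end{theorem}

An element of $V$ disturbs only finitely many classes. This will reduce the theorem to an argument with transpositions, like the one which shows that an imprimitive wreath product is maximal in a symmetric group.

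A \emph{segment} is a set $uY$, where $u$ is a colored cell. It is \emph{proper} if it is not a whole class. The segments in a class are the cones of a Cantor set over the alphabet $\{a_0,\ldots,a_{n-1}\}$. Thus two segments are nested or disjoint, and every partition of a segment into finitely many segments is obtained by repeatedly splitting some $uY$ into the $n$ segments $ua_jY$.

A \emph{similarity} is a map $uy\mapsto vy$ between segments $uY$ and $vY$. A map from a union of classes to $\CY$ is a \emph{piecewise similarity} if each of these classes is a finite union of segments on which the map is a similarity. Let $\Gamma$ be the group of bijective piecewise similarities of $\CY$ that are the identity outside finitely many classes, and let
$$
\Delta:=\{\gamma\in\Gamma\;|\;\gamma\CL=\CL\}.
$$
A \emph{swap} is an element of $\Gamma$ that exchanges two disjoint segments by similarities and fixes all other points.

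\begin{lemma}\label{lem-swaps}
The group $\Gamma$ is generated by the swaps.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$ be the identity outside a union $Z$ of $r$ classes. It maps one partition of $Z$ into segments onto another, by similarities. We use induction on the number of segments. Any permutation of the target segments by similarities is a product of swaps. If there are $r$ segments, then $\gamma$ is such a permutation. Otherwise the first partition contains the $n$ segments $ua_jY$ for some $u$, and the second contains the $n$ segments $va_jY$ for some $v$. After composing with a permutation of the target segments, we may assume that $\gamma$ maps $ua_jY$ to $va_jY$ for all $j$. Then $\gamma$ is a similarity on $uY$, and the number of segments drops.
\end{proof}

\begin{lemma}\label{lem-dense}
Given $\delta\in\Delta$ and finitely many classes, there is an element of $M_n$ that agrees with $\delta$ on these classes.
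\end{lemma}
\begin{proof}
Choose an admissible partition $\CP$ in which the colors of the given classes occur, and one, $\CQ$, in which the colors of their images occur. We may assume that both contain a blank cell. Expand the cells $u\in\CP$ of the given colors until $\delta$ maps each $uY$, by a similarity, onto a segment contained in $vY$ for some colored $v\in\CQ$. Then expand colored cells of $\CQ$ until each of these images equals some $vY$. Lemma \ref{lem-extend} applies to the resulting bijection $u\mapsto v$, because the colors involved have no free cell on either side.
\end{proof}

\begin{lemma}\label{lem-finite}
Viewed as a group of permutations of $\CY$, the group $V$ normalizes $\Gamma$. For every $g\in V$ there is $\gamma\in\Gamma$ with $g\CL=\gamma\CL$.
\end{lemma}
\begin{proof}
Let $g$ be given by the prefix replacements $u_i\to v_i$. Every long enough colored cell has the form $u_iw$ with $w$ ending in $0$, and then $v_iw$ is a colored cell too. So $g$ is a piecewise similarity. In particular it maps each class into finitely many classes, and the first claim follows.

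All but finitely many colors have the form $u_iw1^n0$, and $g$ maps the class of such a color onto the class of $v_iw1^n0$. Hence the set $\CE(g)$ of classes that $g$ does not map onto a class is finite, and $g$ induces a bijection $\CL\setminus\CE(g)\to\CL\setminus\CE(g^{-1})$. The index of a bijection between cofinite subsets is additive under composition. So $g\mapsto|\CE(g)|-|\CE(g^{-1})|$ is a homomorphism $V\to\IZ$, and it vanishes because $V$ is simple.

Choose a bijection $\CE(g^{-1})\to\CE(g)$. On each class in $\CE(g^{-1})$, let $\gamma$ be the similarity onto the corresponding class, followed by $g$. Elsewhere let $\gamma$ be the identity. Then $\gamma\in\Gamma$ and $\gamma\CL=g\CL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-max}]
Let $M_n<K\leq V$. Let $\CO:=\{g\CL\;|\;g\in K\}$, a set of partitions of $\CY$, and let $\Sigma:=\{\gamma\in\Gamma\;|\;\gamma\CO=\CO\}$. By Lemma \ref{lem-finite}, $K$ normalizes $\Sigma$. We shall show that $\Sigma=\Gamma$.

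First, $\Delta\leq\Sigma$. Indeed, let $\delta\in\Delta$ and $\CL'\in\CO$. The partitions $\CL'$ and $\CL$ agree outside a finite union $Z$ of classes. By Lemma \ref{lem-dense}, some $f\in M_n$ agrees with $\delta$ on $Z$. Then $f\CL'$ and $\delta\CL'$ agree with each other on $\delta Z$, and both agree with $\CL$ outside it. Thus $\delta\CL'=f\CL'\in\CO$.

Take $g\in K\setminus M_n$. Replacing $g$ by its inverse if necessary, we find two points of one class that $g$ sends to different classes. Around them choose disjoint segments $S$, $S'$, small enough that $g$ maps them by similarities onto proper segments. The swap of $S$ and $S'$ lies in $\Delta$. So its conjugate, the swap of $gS$ and $gS'$, lies in $\Sigma$.

The complement of a proper segment in its class splits into segments whose number is a positive multiple of $n-1$, and this number can be increased by $n-1$ at will. Hence any similarity between proper segments extends to a bijective piecewise similarity between their classes. It follows that all swaps of two proper segments in different classes are conjugate under $\Delta$, so they all lie in $\Sigma$. Swaps within one class lie in $\Delta$, and any other swap is a product of $n$ swaps of proper segments. By Lemma \ref{lem-swaps}, $\Sigma=\Gamma$.

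Lemma \ref{lem-finite} now gives $h\CL\in\CO$ for every $h\in V$. Therefore $V=KM_n=K$.
\end{proof}

The coloring also gives the analogue for $M_n$ of the irreducibility result of \cite{AN}.

\begin{corollary}
The group $M_n$ equals its commensurator in $V$, and the quasi-regular representation of $V$ on $\ell^2(V/M_n)$ is irreducible.
\end{corollary}
\begin{proof}
For $g\notin M_n$, the set of classes $\CL\setminus g\CL$ is finite and non-empty. By Lemma \ref{lem-dense} it has infinitely many images under $M_n$. So the $M_n$-orbit of $g\CL$ is infinite, that is, $|M_n:M_n\cap gM_ng^{-1}|=\infty$. By Mackey's criterion \cite{Ma}, the quasi-regular representation associated with a subgroup equal to its commensurator is irreducible.
\end{proof}

\section{Comparison with other maximal subgroups of $V$}\label{sec4}

\begin{theorem}\label{thm-iso}
The groups $T,M_2,M_3,\ldots$ are pairwise non-isomorphic.
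\end{theorem}

Let $X_n$ be the quotient of $\Cs$ obtained by collapsing each class $L_p$ to a point. We shall recover $n$ from the action of $M_n$ on this space.

\begin{lemma}\label{lem-rubin}
The action of $M_n$ on $X_n$ is a Rubin action.
\end{lemma}
\begin{proof}
For a color $p$ and $m\geq1$, let $N_m(p)$ be the union of the cones $[pw]$, where $w$ is a product of $m$ of the words $a_j$. These sets form a neighborhood basis of $L_p$. A point outside $\CY$ has a neighborhood basis made of cones of blank cells. By the proof of Lemma \ref{lem-cells}, all these clopen sets are unions of fibers of $\Cs\to X_n$. So $X_n$ is compact and Hausdorff. It has no isolated points since the fibers are nowhere dense. The action is faithful since $\Cs\setminus\CY$ is dense.

Let $\emptyset\neq O\subset U$ be open unions of fibers, and let $\xi\subset U$ be a fiber. It suffices to move $\xi$ into $O$ by an element of $M_n$ supported in $U$. Choose a basic neighborhood $N\subset U$ of $\xi$ that does not contain $O$, and a blank cell $r$ with $[r]\subset O\setminus N$. If $N$ is the cone of a blank cell, exchange it with $[r]$. If $N=N_m(p)$, exchange it with $N_m(r0)$ by the prefix replacements $pw\leftrightarrow r0w$. In both cases the resulting involution lies in $M_n$ and has the required properties.
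\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
The permutations of three incomparable blank cells form a non-cyclic finite subgroup of $M_n$. So $M_n\not\cong T$.

At a point of $X_n$ that comes from $\Cs\setminus\CY$, the group of germs of $M_n$ is cyclic. Now consider a point given by a class $L$. An element of $M_n$ that preserves $L$ is the identity near $L$ if and only if it is the identity on $L$, because a prefix replacement with two fixed points is trivial. By Lemma \ref{lem-dense}, the group of germs at this point is therefore the group of all bijective piecewise similarities $L\to L$. This is the Higman--Thompson group $G_{n,1}$, which is not cyclic.

If $M_n\cong M_m$, then Theorem \ref{thm-rubin} and Lemma \ref{lem-rubin} give an equivariant homeomorphism $X_n\to X_m$. Hence $G_{n,1}\cong G_{m,1}$. Higman proved that $G_{n,r}\cong G_{m,s}$ implies $n=m$ \cite[Theorem 6.4]{Hig}.
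\end{proof}

Theorems \ref{thm-types}, \ref{thm-max} and \ref{thm-iso} together answer \cite[Question 1]{BBQS}.

\begin{corollary}
The group $V$ has infinitely many pairwise non-isomorphic maximal subgroups that preserve no type system and are not isomorphic to $T$.
\end{corollary}

\begin{remark}\label{rem-factor}
In a group pulled back along a factor map of groupoids, as in \cite{M1}, every support is a union of fibers. By contrast, the supports of the elements of $M_n$ separate the points of $\Cs$. Indeed, given $x\neq y$, choose two incomparable cells, both blank or both of the same color, whose cones miss $y$ and one of which contains $x$. The involution that exchanges these cones lies in $M_n$.
\end{remark}

\section{On subgroups of $V$ that preserve no type system}\label{sec5}

\begin{theorem}\label{thm-simple}
Let $H\leq V$ preserve no type system. Then $H$ has a non-abelian simple normal subgroup $S$ whose centralizer in $H$ is trivial. Moreover, $S$ is locally full.
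\end{theorem}

\begin{corollary}\label{cor-onan}
Every maximal subgroup of $V$ is the stabilizer of a non-trivial type system or is almost simple.
\end{corollary}

The corollary follows from the theorem because $V$ preserves no type system, by Theorem \ref{thm-types}. So a maximal subgroup that preserves a non-trivial type system equals its stabilizer.

The proof of the theorem rests on finite sets towards which the group can contract almost all of $\Cs$.

\begin{definition}
Let $H\leq V$. For finite sets $A,B\subset\Cs$, write $A\rightsquigarrow B$ if for all neighborhoods $U$ of $A$ and $U'$ of $B$ there is $h\in H$ with $h(\Cs\setminus U)\subset U'$. A finite set $B$ is a \textbf{pole} of $H$ if $A\rightsquigarrow B$ for some finite set $A$.
\end{definition}

The inclusion $h(\Cs\setminus U)\subset U'$ is equivalent to $h^{-1}(\Cs\setminus U')\subset U$, so $\rightsquigarrow$ is symmetric. Poles are non-empty, and every element that normalizes $H$ sends poles to poles.

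\begin{lemma}\label{lem-poles}
Let $H$ be locally full. Then
\begin{enumerate}
\item $H$ has a pole;
\item $A\rightsquigarrow B$ for any two poles $A$ and $B$;
\item if every neighborhood of a finite set $B$ contains a pole, then $B$ is a pole.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H$ has an element of infinite order, and so a non-trivial tame element by Theorem \ref{thm-tame}. Since all orbits are dense, the supports of finitely many of its conjugates $h_1,\ldots,h_r$ cover $\Cs$. Put $Z_i:=\supp(h_1)\cup\dots\cup\supp(h_i)$. Let $A_i$ be the union of the sets $\Rep(h_j)$, and $B_i$ the union of the sets $\Att(h_j)$, for $j\leq i$. We claim that for all open sets $U\supset A_i$ and $U'\supset B_i$ there is $f\in H$, supported in $Z_i$, with $f(Z_i\setminus U)\subset U'$. For $i=r$ this proves (1).

For $i=0$ take $f=1$. Assume the claim for $i$, let $h:=h_{i+1}$, and let $U\supset A_{i+1}$ and $U'\supset B_{i+1}$ be open. Each point of $B_i$ is fixed by $h$ or tends to $\Att(h)$ under iteration. So for some $m$ we have $h^mB_i\subset U'$ and $h^m(\supp(h)\setminus U)\subset U'$. Let $f$ be given by the claim for $i$ and the sets $U$ and $h^{-m}U'$. Then $h^mf$ maps $Z_i\setminus U$ into $U'$. It agrees with $h^m$ on the rest of $Z_{i+1}\setminus U$, so it maps that set into $U'$ as well.

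For (2), let $A\rightsquigarrow A'$ and $B'\rightsquigarrow B$. By Lemma \ref{lem-neumann} there are $g\in H$ and neighborhoods $U_1$ of $A'$ and $U_2$ of $B'$ with $gU_1\cap U_2=\emptyset$. Given $U$ and $U'$, choose $f_1,f_2\in H$ with $f_1(\Cs\setminus U)\subset U_1$ and $f_2(\Cs\setminus U_2)\subset U'$. Then $f_2gf_1(\Cs\setminus U)\subset U'$.

For (3), fix a pole $A$. An open neighborhood of $B$ is a neighborhood of some pole, so $A\rightsquigarrow B$ by (2).
\end{proof}

For the rest of the section, $H$ preserves no type system and poles are those of $H$ unless we say otherwise. By Lemma \ref{lem-normal}, $H$ is locally full, and so are its normal subgroups of finite index. If $A$ is a pole, then $A\rightsquigarrow A$. So there are neighborhoods $U_m$ shrinking to $A$ and elements $h_m\in H$ such that
\begin{equation}\label{eq-contract}
h_m(\Cs\setminus U_m)\subset U_m\qquad\text{and}\qquad h_m^{-1}(\Cs\setminus U_m)\subset U_m .
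\end{equation}

Let $k$ be the least cardinality of a pole, and let $\Omega\subset\Cs^k$ be the set of tuples that enumerate a pole. This set is $H$-invariant. It is closed, by Lemma \ref{lem-poles}(3) and the choice of $k$. Fix a minimal non-empty closed invariant subset $\Phi\subset\Omega$.

For a non-empty proper subset $J\subset\{1,\ldots,k\}$, write $x_J$ for the part of a tuple $x$ indexed by $J$. For a tuple $z$ indexed by the complement of $J$, put
$$
\Phi(J,z):=\{x\in\Phi\;|\;(x_J,z)\in\Omega\}.
$$
The second part of the next lemma says that one part of a smallest pole cannot move freely while the other part stays fixed.

\begin{lemma}\label{lem-rigid}
The following closed subsets of $\Phi$ have empty interior in $\Phi$:
\begin{enumerate}
\item the set of tuples with an entry in a given finite set;
\item each set $\Phi(J,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By minimality, finitely many translates of any non-empty open subset of $\Phi$ cover $\Phi$. If (1) failed, every tuple of $\Phi$ would therefore have an entry in one fixed finite set. This contradicts Lemma \ref{lem-neumann}.

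Suppose that $\Phi(J,z)$ contains a non-empty open set $O$. Call $x,y\in\Phi$ \emph{adjacent} if $(x_J,z')$ and $(y_J,z')$ both lie in $\Omega$ for some $z'$. Adjacency is $H$-invariant, and any two points of a translate of $O$ are adjacent. So the equivalence relation generated by adjacency has open classes. These classes are then clopen and finite in number, and a normal subgroup $N$ of finite index in $H$ preserves each of them.

Fix a class $\Psi$, an index $i\in J$ and a pole $A$ with $|A|=k$. The set $\{x_i\;|\;x\in\Psi\}$ is closed and $N$-invariant, so it equals $\Cs$. Hence there is a finite set $\Psi_0\subset\Psi$, connected under adjacency, such that every point of $A$ is the $i$-th entry of a tuple in $\Psi_0$. Choose a witness $z'$ for each adjacent pair in $\Psi_0$. Let $E\supset A$ be the finite set of all entries of these witnesses and of the tuples in $\Psi_0$.

Some translate $A'$ of $A$ is disjoint from $E$, and $A'\rightsquigarrow A$. So a sequence of elements of $H$ converges on $E$ to a map $\pi\colon E\to A$. As $\Omega$ is closed and invariant, $\pi$ sends every tuple of $\Omega$ with entries in $E$ to an enumeration of $A$. In particular $\pi(A)=A$.

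If $x,y\in\Psi_0$ are adjacent with witness $z'$, then, as sets,
$$
\pi(x_J)=A\setminus\pi(z')=\pi(y_J).
$$
So the set $\pi(x_J)$ is the same for all $x\in\Psi_0$. It has $|J|<k$ elements, and yet it contains $\pi(A)=A$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-small}
Some non-trivial element of $H$ is the identity near a pole.
\end{proposition}
\begin{proof}
Assume the contrary, and fix a pole $A$ with $|A|=k$. We reach a contradiction in four steps.

\smallskip\noindent
\textbf{Step 1}: \emph{every $g\in H$ with $\supp(g)\neq\Cs$ has finite order.}

Otherwise there is a tame element $h\neq1$ of $H$ with $\supp(h)\neq\Cs$. Let $O$ be the set of $x\in\Phi$ with $x_1\notin\supp(h)$ and with no entry in $\Rep(h)$. The first projection maps $\Phi$ onto $\Cs$, so $O$ is open and non-empty by Lemma \ref{lem-rigid}(1).

For $x\in O$ let $J:=\{i\;|\;x_i\notin\supp(h)\}$. This set is non-empty, and it is proper because $h$ is not the identity near a pole. A subsequence of $h^mx$ converges to a tuple $(x_J,z)\in\Omega$, where $z$ has entries in $\Att(h)$. So finitely many of the sets $\Phi(J,z)$ cover $O$, which contradicts Lemma \ref{lem-rigid}(2).

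\smallskip\noindent
\textbf{Step 2}: \emph{the group $H^0_a$ is finite for every $a\in A$.}

Otherwise let $A_0\subset A$ be a maximal subset for which $P:=H^0_{A_0}$ is infinite. Then $\emptyset\neq A_0\neq A$, and $P$ is a torsion group by Step 1. Let $a\in A\setminus A_0$. Groups of germs are torsion-free, so the stabilizer of $a$ in $P$ is $H^0_{A_0\cup\{a\}}$, which is finite. Thus $a$ has an infinite $P$-orbit. By Lemma \ref{lem-neumann} there is $g\in P$ with $g(A\setminus A_0)\cap A=\emptyset$.

Take $h_m$ as in \eqref{eq-contract}, and let $x\in\Phi$ have no entry in $A$. Along a subsequence, $h_mx$ converges to an enumeration $(b_1,\ldots,b_k)$ of $A$. Put $J:=\{i\;|\;b_i\in A_0\}$. For $i\in J$ we have $h_m^{-1}gh_mx_i=x_i$ for all large $m$. For $i\notin J$ the points $gh_mx_i$ converge to $gb_i\notin A$, so the points $h_m^{-1}gh_mx_i$ accumulate only on $A$. Hence $x\in\Phi(J,z)$ for some $z$ with entries in $A$. Once again finitely many of the sets $\Phi(J,z)$ cover a non-empty open set, which is impossible.

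\smallskip\noindent
\textbf{Step 3}: \emph{every non-trivial element of $H$ has support $\Cs$.}

Fix $a\in A$. The finite group $Q:=H^0_a$ is the identity on a neighborhood of $a$, and finitely many translates of this neighborhood cover $\Cs$. So every group $H^0_x$ contains one of finitely many conjugates of $Q$. Since the orbit of $a$ is dense, every finite subset of $H^0_x$ lies in some conjugate of $Q$, and thus $|H^0_x|\leq|Q|$. Consequently only finitely many elements of $H$ have support different from $\Cs$.

If $g\neq1$ were one of them, the set $\supp(g)$ would have a finite $H$-orbit. A normal subgroup of finite index would then preserve a non-empty proper clopen set, although it is locally full.

\smallskip\noindent
\textbf{Step 4}: \emph{$H$ is both simple and virtually free.}

By Step 3, an element of $H$ is determined by its germ at any point. So no proper subgroup of $H$ is locally full, and $H$ is simple by Lemma \ref{lem-normal}.

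Let $\sigma$ be the shift on $\Cs$. By compactness there is a finite set $D\subset H$ such that $\sigma$ agrees near every point with an element of $D$. Every germ of a prefix replacement is a product of germs of $\sigma$ and their inverses. Hence $\langle D\rangle$ is locally full, so it equals $H$.

Take a point that is not eventually periodic. Then $H$ acts simply transitively on its orbit, and the edges $\{y,\sigma y\}$ make this orbit a $3$-regular tree. Each element of $D$ moves the vertices a bounded distance, and each edge has the form $\{y,dy\}$ with $d\in D$. So $H$ is quasi-isometric to a tree. A finitely generated group with this property is virtually free, by the theorems of Stallings and Dunwoody, see \cite[Chapter 20]{DK}. An infinite virtually free group is not simple, and this is the desired contradiction.
\end{proof}

Call a clopen set \emph{small} if it is disjoint from some pole. For a normal subgroup $N$ of $H$, put
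$$
N^\flat:=\big\langle\, [N_U,N_U]\;\big|\;U\text{ is small}\,\big\rangle .
$$
This is again a normal subgroup of $H$.

\begin{lemma}\label{lem-nonabelian}
If $N$ contains a non-trivial element with small support, then $N^\flat\neq1$.
\end{lemma}
\begin{proof}
Let $1\neq g\in N$ be the identity near the pole $A$. Take $h_m$ as in \eqref{eq-contract} and put $g_m:=h_mgh_m^{-1}$. After passing to a subsequence, the supports of the $g_m$ converge in the Hausdorff metric to a non-empty subset $E\subset A$. The normal closure of $g$ in $H$ has no finite orbit, so some conjugate $f$ of $g$ satisfies $fE\neq E$. For large $m$ the element $f$ does not preserve $\supp(g_m)$, and therefore $[f,g_m]\neq1$.

It remains to see that $\supp(f)\cup\supp(g_m)$ is small for large $m$. The complement of $\supp(f)$ is a neighborhood of a pole $B$. By Lemma \ref{lem-neumann} there are $|A|+1$ pairwise disjoint translates of $A$, all disjoint from $A$. Since $A\rightsquigarrow B$, some element of $H$ moves all of them off $\supp(f)$. One of the resulting poles is disjoint from $A$, and hence from $\supp(g_m)$ for large $m$.
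\end{proof}

\begin{lemma}\label{lem-commutator}
Let $N\neq1$ be normal in $H$, and let $K\leq H$ be normalized by $N$. If $K$ has no finite orbit, then $N^\flat\leq K$.
\end{lemma}
\begin{proof}
Let $U$ be a clopen set disjoint from a pole $A$ of $H$. The group $N$ is locally full, so it has a pole of its own, and the $H$-translates of this pole are poles of $N$. By Lemma \ref{lem-neumann} and \eqref{eq-contract}, every neighborhood of $A$ contains such a translate. By Lemma \ref{lem-poles}(3), $A$ is a pole of $N$.

Choose $f\in K$ with $fA\cap A=\emptyset$, and a neighborhood $U'$ of $A$ with $fU'\cap U'=\emptyset$. Lemma \ref{lem-poles}(2), applied to $N$, gives $t\in N$ with $tU\subset U'$. Then $c:=t^{-1}ft$ lies in $K$ and $cU\cap U=\emptyset$. For $a,b\in N_U$, the element $ca^{-1}c^{-1}$ commutes with $a$ and $b$. Hence $[a,b]=[[a,c],b]\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-simple}]
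Put $S:=H^\flat$. By Proposition \ref{prop-small} and Lemma \ref{lem-nonabelian}, $S$ is non-trivial, and so it is locally full. By Lemma \ref{lem-commutator} with $N=H$, it is contained in every non-trivial normal subgroup of $H$. Since $S$ is generated by elements with small support, Lemma \ref{lem-nonabelian} gives $S^\flat\neq1$. Thus $S^\flat=S$, and in particular $S$ is not abelian.

Let $K\neq1$ be normal in $S$, and suppose that $K$ has a finite orbit, say of size $r$. The points whose $K$-orbit has at most $r$ elements form a non-empty closed $S$-invariant set, which must be $\Cs$. The $H$-conjugates of $K$ are normal in $S$ and generate $S$, and a product of finitely many of them has only finite orbits. So every element of $S$ has only finite orbits, which is impossible in a locally full group. Therefore $K$ has no finite orbit. Lemma \ref{lem-commutator} with $N=S$ now gives $K\geq S^\flat=S$, so $S$ is simple.

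The centralizer of $S$ in $H$ is a normal subgroup that does not contain $S$. Hence it is trivial.
\end{proof}

Each of the groups $T$ and $M_n$ acts on a proper quotient of $\Cs$, the circle for $T$ and the space $X_n$ for $M_n$. We do not know whether this always happens.

\begin{question}
Does every maximal subgroup of $V$ preserve either a non-trivial type system or a closed equivalence relation on $\Cs$ other than equality and the universal relation?
\end{question}

\begin{thebibliography}{BBQS25}

\bibitem[AN21]{AN} V. Aiello and T. Nagnibeda, \emph{On the $3$-colorable subgroup $\mathcal F$ and maximal subgroups of Thompson's group $F$}, arXiv:2103.07885.

\bibitem[BBQS22]{BBQS} J. Belk, C. Bleak, M. Quick and R. Skipper, \emph{Type systems and maximal subgroups of Thompson's group $V$}, arXiv:2206.12631.

\bibitem[BBQS24]{BBQS2} J. Belk, C. Bleak, M. Quick and R. Skipper, \emph{The maximality of $T$ in Thompson's group $V$}, arXiv:2409.12621.

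\bibitem[BEM25]{BEM} J. Belk, L. Elliott and F. Matucci, \emph{A short proof of Rubin's theorem}, Israel J. Math. (2025).

\bibitem[Bri04]{Br} M. G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem[CFP96]{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem[DK18]{DK} C. Dru\c{t}u and M. Kapovich, \emph{Geometric group theory}, Amer. Math. Soc. Colloq. Publ. 63, 2018.

\bibitem[Gol22]{G} G. Golan, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem[GS17]{GS} G. Golan and M. Sapir, \emph{On subgroups of R. Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8857--8878.

\bibitem[GV24]{GV} R. Grigorchuk and Y. Vorobets, \emph{On maximal subgroups of ample groups}, arXiv:2403.16364.

\bibitem[Hig74]{Hig} G. Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

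\bibitem[HM19]{HM} S. Hurtado and E. Militon, \emph{Distortion and Tits alternative in smooth mapping class groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8587--8623.

\bibitem[LM19]{LM} A. Le Boudec and N. Matte Bon, \emph{Triple transitivity and non-free actions in dimension one}, arXiv:1906.05744.

\bibitem[Mac76]{Ma} G. W. Mackey, \emph{The theory of unitary group representations}, University of Chicago Press, 1976.

\bibitem[MM23]{MM} D. Malicet and E. Militon, \emph{Random actions of homeomorphisms of Cantor sets embedded in a line and Tits alternative}, preprint, 2023.

\bibitem[Mat26a]{M1} H. Matui, \emph{Maximal subgroups of topological full groups arising from factor maps and subgroupoids}, arXiv:2609.33118.

\bibitem[Mat26b]{M2} H. Matui, \emph{Stabilizers and maximal subgroups of topological full groups}, arXiv:2610.15253.

\bibitem[Mat26c]{M3} H. Matui, \emph{Maximal subgroups of topological full groups of shifts of finite type}, arXiv:2610.20024.

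\bibitem[Neu76]{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem[Rub89]{Ru} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem[Sav15]{Sav} D. Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata \textbf{175} (2015), 355--372.

\bibitem[Tra09]{Tr} A. N. Trahtman, \emph{The road coloring problem}, Israel J. Math. \textbf{172} (2009), 51--60.

\end{thebibliography}

\end{document}
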